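\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Gir}{\mathcal{G}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Vie}{\mathcal{V}}
\newcommand{\Cvx}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\KH}{\mathbf{KHaus}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kto}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{If Choice or Chance Distributes Weakly Over Chance, It Does So Trivially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weak Distributive Laws Over Probability Monads}
\institute{}
\maketitle

\begin{abstract}
The powerset monad $\Pow$ and the distribution monad $\Dis$ can be layered in four ways. Two of these admit useful weak distributive laws. For the other two, $\Pow\Dis\to\Dis\Pow$ and $\Dis\Dis\to\Dis\Dis$, only trivial weak laws are known. We prove that there are no others. In fact, one multiplication axiom alone leaves just two natural transformations of each type, and the same holds for the Giry and Radon monads over themselves. The proof is a law of large numbers for extensions of functors to Markov kernels. On compact Hausdorff spaces, we show that exactly one weak distributive law connects the Radon monad with a Vietoris monad, counting both orders, with or without the empty set. No monotonicity assumption is made.
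\end{abstract}

\section{Introduction}

Nondeterministic and probabilistic choice are modelled by the powerset monad $\Pow$ and the distribution monad $\Dis$. None of the four ways of layering these effects admits a distributive law in the sense of Beck~\cite{Beck,VW,KS,ZM}. The usual remedy is to give up one unit axiom. The resulting \emph{weak distributive laws}~\cite{Bohm,Garner} still produce composite monads, and there are useful ones of types $\Pow\Pow\to\Pow\Pow$~\cite{Garner} and $\Dis\Pow\to\Pow\Dis$~\cite{GP}. The latter yields the monad of convex sets of distributions. Both come from Barr's extension of functors to relations~\cite{Barr}, a method that only produces laws over a powerset monad. For the remaining types
\[
  \Pow\Dis\to\Dis\Pow \qquad\text{and}\qquad \Dis\Dis\to\Dis\Dis,
\]
the known weak laws are the \emph{trivial} ones induced by monad morphisms~\cite[\S 2.2]{Goy}, whose composite simply discards the outer layer of probability. To our knowledge, it has remained open whether there are any others, that is, whether this technique can produce a monad of random sets or of random distributions.

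Our first main result answers this question negatively (Theorem~\ref{thm:kleisli}). It also covers the Giry monad $\Gir$ on measurable spaces. Further weakening of the unit axioms does not help. Call a natural transformation $TS\to ST$ a \emph{semi-law} if it is compatible with the multiplication of $S$. We determine all semi-laws of the above types (Theorem~\ref{thm:semi}), and thereby also all weak laws in the sense of Street~\cite{Street} and all coweak laws in the sense of Goy~\cite{Goy}.

Our second main result concerns the Radon monad $\Rad$, the Vietoris monad $\Vie$ and its non-empty variant $\Vie^+$ on compact Hausdorff spaces (Theorem~\ref{thm:compact}). The law $\Rad\Vie^+\to\Vie^+\Rad$ of Goubault-Larrecq~\cite{GL} and Aristote~\cite{Aristote} turns out to be the only weak distributive law that combines $\Rad$ with $\Vie$ or $\Vie^+$. The following table summarizes both results.
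\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Type & Semi-laws & Weak laws\\
\hline
$\Pow\Dis\to\Dis\Pow$ & 2 & 1 (trivial)\\
$\Dis\Dis\to\Dis\Dis$,\ \ $\Gir\Gir\to\Gir\Gir$,\ \ $\Rad\Rad\to\Rad\Rad$ & 2 & 1 (trivial)\\
$\Vie\Rad\to\Rad\Vie$,\ \ $\Rad\Vie\to\Vie\Rad$ & 1 (constant) & 0\\
$\Vie^+\Rad\to\Rad\Vie^+$ & 0 & 0\\
$\Rad\Vie^+\to\Vie^+\Rad$ & 1 & 1\\
\hline
\end{tabular}
\end{center}

We build on an idea of Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW}. To show that an accessible set functor $F$ has at most one extension to relations, they replace a set $X$ by many copies of itself and exploit that an element of $F$ must leave some copies unused. We make this argument quantitative. An element is spread over $n$ copies, each of which matters little. Functoriality forces an extension to Markov kernels to treat the copies independently, so all randomness averages out as $n$ grows.

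\paragraph{Related work.}
The no-go theorems in~\cite{VW,KS,DN,ZM} concern strict laws or monad structures on the full composite functor. Aristote~\cite{Aristote} remarks that the algebraic method of~\cite{ZM} has no obvious counterpart for weak laws, and proves no-go theorems for \emph{monotone} weak laws over powerset-like monads, including one for $\Rad\Vie\to\Vie\Rad$. We remove monotonicity from that result. Zarichnyi~\cite{Zar} studies extensions to the Kleisli category of $\Vie^+$ for functors of finite degree, a class that does not contain $\Rad$. The results of~\cite{GHNSW} determine the Kleisli laws of types $\Dis\Pow\to\Pow\Dis$ and $\Pow\Pow\to\Pow\Pow$, but do not concern laws over probability monads.

Our variance bound is a version of the Efron--Stein inequality~\cite{ES}, with the standard proof by commuting projections. The new point is that functoriality supplies the commutation. Determining natural transformations between probability functors from finite spaces is a technique used by Dahlqvist, Danos and Garnier~\cite{DDG}.

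\section{Preliminaries}

We work in the categories $\Set$ of sets, $\Meas$ of measurable spaces and $\KH$ of compact Hausdorff spaces. We identify $n$ with $\{0,\dots,n-1\}$ and write $\delta_x$ for the Dirac measure at $x$.

\begin{example}
We use the following monads.
\begin{enumerate}
\item On $\Set$: the powerset monad $\Pow$, the non-empty powerset monad $\Pow^+$, and the monad $\Dis$ of countably supported distributions. A subscript $\omega$ denotes the finitary part.
\item On $\Meas$: the Giry monad $\Gir$ of probability measures. The $\sigma$-algebra of $\Gir X$ is generated by the evaluations $\nu\mapsto\nu(B)$.
\item On $\KH$: the monads $\Vie$ and $\Vie^+$ of closed and of non-empty closed subsets with the Vietoris topology, and the monad $\Rad$ of Radon probability measures with the weak topology.
\end{enumerate}
\end{example}

\emph{Laws.}
For monads $S,T$ and a natural transformation $\lambda\colon TS\to ST$, Beck's axioms are
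\begin{align*}
(\mathrm M_S)\ \ &\lambda\cdot T\mu^S=\mu^ST\cdot S\lambda\cdot\lambda S, &
(\mathrm U_S)\ \ &\lambda\cdot T\eta^S=\eta^ST,\\
(\mathrm M_T)\ \ &\lambda\cdot \mu^TS=S\mu^T\cdot \lambda T\cdot T\lambda, &
(\mathrm U_T)\ \ &\lambda\cdot \eta^TS=S\eta^T.
\end{align*}
The first row makes sense for any functor $T$. We call $\lambda$ a \emph{semi-law} if it satisfies $(\mathrm M_S)$, and a \emph{Kleisli law} if it also satisfies $(\mathrm U_S)$. It is a \emph{weak distributive law} if it satisfies all axioms except possibly $(\mathrm U_T)$, and a \emph{coweak} one if it satisfies all except possibly $(\mathrm U_S)$. The laws of~\cite{Street} keep both multiplication axioms, so they are semi-laws too.

A monad morphism $\gamma\colon S\to T$ induces the weak distributive law $\eta^ST\cdot\mu^T\cdot T\gamma$. Weak laws of this form are called \emph{trivial}~\cite{Goy}. Over a distribution monad, they are the ones that involve no randomness.

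\begin{lemma}\label{lem:trivial}
Let $S$ be $\Dis$ or $\Dis_\omega$. A weak distributive law $\lambda\colon TS\to ST$ whose values are Dirac distributions is trivial.
\end{lemma}
\begin{proof}
Write $\lambda=\eta^ST\cdot\rho$. Since $\eta^S$ is injective, $\rho$ is natural, and the three axioms become
\[
\rho\cdot T\eta^S=1,\qquad \rho\cdot T\mu^S=\rho\cdot\rho S,\qquad \rho\cdot\mu^TS=\mu^T\cdot T\rho.
\]
Put $\gamma=\rho\cdot\eta^TS$. Precomposing the third equation with $T\eta^TS$ gives $\rho=\mu^T\cdot T\gamma$. Precomposing the first two with $\eta^T$ gives $\gamma\cdot\eta^S=\eta^T$ and $\gamma\cdot\mu^S=\rho\cdot\gamma S=\mu^T\cdot T\gamma\cdot\gamma S$. \qed
\end{proof}

\emph{Extensions.}
A semi-law $\lambda\colon FS\to SF$ acts on Kleisli morphisms $k\colon X\to SY$, written $k\colon X\kto Y$, by $Lk=\lambda_Y\cdot Fk$. It is recovered from $L$ by taking for $k$ the identity map of $SY$. Axiom $(\mathrm M_S)$ and naturality give
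\begin{equation}\label{eq:ext}
L(l\cdot k)=Ll\cdot Lk,\qquad L(g\cdot k\cdot f)=Fg\cdot Lk\cdot Ff
\end{equation}
for Kleisli morphisms $k,l$ and ordinary maps $f,g$, with composition in the Kleisli category. Kleisli laws correspond bijectively to assignments $L$ that satisfy \eqref{eq:ext} and $L1=1$, so that $Lf=Ff$ for maps $f$. If $F=T$ is a monad, then $(\mathrm M_T)$ amounts to $Lk\cdot\mu^T=\mu^T\cdot LLk$ for all $k$~\cite{Garner}.

\medskip
\emph{Markov kernels.}
Our probabilistic arguments take place in one of three \emph{settings}. Each consists of a category $\mathbf C$ of spaces and a class of Markov kernels between them:
\begin{itemize}
\item[(F)] finite sets and stochastic matrices;
\item[(S)] $\Set$ and the Kleisli morphisms of $\Dis$, or those of $\Dis_\omega$;
\item[(M)] $\Meas$ and all Markov kernels.
\end{itemize}
Sets carry the discrete $\sigma$-algebra, and products are formed in $\mathbf C$. A \emph{semi-extension} of a functor $F\colon\mathbf C\to\Meas$ assigns to each kernel $k\colon X\kto Y$ of the setting a Markov kernel $Lk\colon FX\kto FY$ such that \eqref{eq:ext} holds. In (S) we also require the spaces $FX$ and the distributions $Lk(a)$ to be discrete. An \emph{extension} is a semi-extension with $L1=1$. Semi-laws over $\Dis$, $\Dis_\omega$ and $\Gir$ yield semi-extensions in (S) or (M). Semi-laws of $\Rad$, $\Vie$ or $\Vie^+$ over $\Rad$ yield semi-extensions in (F), by restriction to finite spaces.

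We write $\Delta$ for the probability functor of the setting. Thus $\Delta Y$ is the simplex $\Rad Y$ with its Borel sets in (F), the set $\Dis Y$ or $\Dis_\omega Y$ in (S), and $\Gir Y$ in (M). The notation $\xi\sim\nu$ means that $\xi$ is a random element with distribution $\nu$.

\begin{remark}\label{rem:det}
The distribution of a random element $\xi$ of $\Delta Y$, assumed discrete in (S), is determined by the distributions of the vectors $(\xi(B_1),\dots,\xi(B_m))$ for finite measurable partitions of $Y$. Indeed, these determine it on the $\sigma$-algebra generated by the evaluations. This suffices in (S) too, since that $\sigma$-algebra separates each point from any countable set of other points.
\end{remark}

\section{\dots\ By a Law of Large Numbers}

Throughout this section we fix a setting, a functor $F\colon\mathbf C\to\Meas$ and an extension $L$ of $F$. We first examine how $L$ behaves on copies of a space.

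Let $k\colon X\kto Y$ be a kernel and $n\ge1$. For $I\subseteq n$, put
\[
W_I=(I\times X\times Y)+((n\setminus I)\times X).
\]
For $I\subseteq J$, let $k_{I,J}\colon W_I\kto W_J$ be the kernel that sends $(i,x)$ with $i\in J\setminus I$ to $(i,x,y)$ with $y\sim k(x)$, and fixes all other points. Let $p_{J,I}\colon W_J\to W_I$ be the map that forgets these new coordinates. Checking one copy at a time, we find that for all $I,J\subseteq n$,
\begin{equation}\label{eq:copies}
k_{\emptyset,n}=k_{I,n}\cdot k_{\emptyset,I},\qquad
p_{n,J}\cdot k_{I,n}=k_{I\cap J,J}\cdot p_{I,I\cap J}.
\end{equation}
In particular, $p_{n,I}\cdot k_{I,n}=1$. Given $b\in F(n\times X)$, we call $\zeta\sim Lk_{\emptyset,n}(b)$ the \emph{refinement} of $b$ along $k$, and put $\zeta_I=Fp_{n,I}(\zeta)$. Note that $\zeta_\emptyset\sim\delta_b$.

\begin{lemma}\label{lem:var}
Let $Z$ and $Z_i$, for $i\in n$, be square-integrable functions of $\zeta$ and of $\zeta_{n\setminus\{i\}}$, respectively. Then
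\[
\Var Z\le\sum_{i\in n}\Ex\,(Z-Z_i)^2.
\]
\end{lemma}
\begin{proof}
Let $\Pi_I$ be conditional expectation given $\zeta_I$, an orthogonal projection on $L^2$. We claim that $\Pi_I\Pi_J=\Pi_{I\cap J}$.

Let $f$ and $h$ be bounded measurable real functions on $FW_I$ and $FW_J$. For $c\in FW_{I\cap J}$, let $\bar h(c)$ be the integral of $h$ against $Lk_{I\cap J,J}(c)$. By \eqref{eq:copies}, we can generate $\zeta$ by drawing $\theta\sim Lk_{\emptyset,I}(b)$ and then $\zeta\sim Lk_{I,n}(\theta)$. Given $\theta$, equations \eqref{eq:ext} and \eqref{eq:copies} show that
\[
\zeta_I\sim\delta_\theta\qquad\text{and}\qquad \zeta_J\sim Lk_{I\cap J,J}\bigl(Fp_{I,I\cap J}(\theta)\bigr).
\]
Thus $f(\zeta_I)=f(\theta)$ almost surely, and $\zeta_I$ has the same distribution as $\theta$. Hence
\[
\Ex[f(\zeta_I)\,h(\zeta_J)]
=\Ex[f(\theta)\,\bar h(Fp_{I,I\cap J}(\theta))]
=\Ex[f(\zeta_I)\,\bar h(\zeta_{I\cap J})].
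\]
As $f$ is arbitrary, $\Pi_I h(\zeta_J)=\bar h(\zeta_{I\cap J})$. Bounded functions are dense in $L^2$, so $\Pi_I\Pi_J=\Pi_{I\cap J}\Pi_I\Pi_J=\Pi_{I\cap J}$.

The projections $Q_i=\Pi_{n\setminus\{i\}}$ therefore commute. Their product is $\Pi_\emptyset$, which is the ordinary expectation because $\zeta_\emptyset\sim\delta_b$. Commuting orthogonal projections satisfy $1-\prod_iQ_i\le\sum_i(1-Q_i)$, so
\[
\Var Z=\|Z-\Pi_\emptyset Z\|^2\le\sum_i\|Z-Q_iZ\|^2\le\sum_i\|Z-Z_i\|^2,
\]
where the last step holds because $Z_i$ lies in the range of $Q_i$. \qed
\end{proof}

To apply this bound, we need to measure how much of an element lies in each copy. The following notion plays the role that elementwise boundedness has in~\cite{GHNSW}.

\begin{definition}
A \emph{content} $\phi$ on $F$ assigns to every $a\in FX$ a finitely additive measure $\phi(a,-)$ on $X$ with values in $[0,\infty]$, such that $\phi(a,A)$ is measurable in $a$ and $\phi(Ff(a),B)=\phi(a,f^{-1}[B])$ for all maps $f$. It is \emph{elementwise divisible} if for all $a\in FX$ and $n\ge1$ there is $b\in F(n\times X)$ such that
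\[
F\pi(b)=a\qquad\text{and}\qquad\phi(b,\{i\}\times A)=\phi(a,A)/n
\]
for all $i\in n$ and all measurable $A\subseteq X$. Here $\pi\colon n\times X\to X$ is the projection.
\end{definition}

\begin{example}\label{ex:div}
The following contents are elementwise divisible.
\begin{enumerate}
\item On $\Delta$, the content $\phi(\nu,A)=\nu(A)$. Take for $b$ the product of the uniform distribution on $n$ with $\nu$.
\item On $\Pow$, $\Pow^+$ and their finitary parts, the content with $\phi(a,A)=\infty$ if $a$ meets $A$, and $\phi(a,A)=0$ otherwise. Take $b=n\times a$.
\item Let $M$ be a commutative monoid that is \emph{divisible}, meaning that for all $m\in M$ and $n\ge1$ there is $m'$ with $nm'=m$. Let $M^{(X)}$ be the set of finitely supported maps $X\to M$. Every homomorphism $h\colon M\to([0,\infty],+)$ gives a content $\phi(a,A)=\sum_{x\in A}h(a(x))$ on $M^{(-)}$. Take $b(i,x)=m_x$, where $nm_x=a(x)$, and $m_x=0$ if $a(x)=0$.
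\end{enumerate}
By contrast, counting elements of finite multisets is not an elementwise divisible content. Multisets do have a random extension, given by independent sampling~\cite{Jacobs}.
\end{example}

For measurable $u\colon X\to[0,1]$, let $[u]\colon X\kto2$ be the coin that shows $1$ with probability $u(x)$. Given a content $\phi$ and $a\in FX$, put $Z_u=\phi(\xi,\{1\})$ with $\xi\sim L[u](a)$. Composing with the characteristic map of $B$ shows that, for every kernel $k\colon X\kto Y$ and $\xi\sim Lk(a)$,
\begin{equation}\label{eq:coin}
\phi(\xi,B)\text{ has the distribution of }Z_u,\quad\text{where }u(x)=k(x)(B).
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\phi$ be a content, $a\in FX$, and $A\subseteq X$ measurable.
\begin{enumerate}
\item If $\phi(a,A)<\infty$ and $u$ vanishes outside $A$, then $\Ex Z_u=\int_Au\,d\phi(a,-)$.
\item If $\phi(a,A)=\infty$ and $u\ge1/r$ on $A$ for an integer $r\ge1$, then $\Prb(Z_u=\infty)\ge1/r$.
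\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $u+v\le1$, and apply \eqref{eq:coin} to the kernel $X\kto3$ with probabilities $u$, $v$, $1-u-v$. This realizes $Z_u$, $Z_v$ and $Z_{u+v}$ on one probability space in such a way that $Z_{u+v}=Z_u+Z_v$. Hence $m(u)=\Ex Z_u$ is additive and monotone in $u$, while $q(u)=\Prb(Z_u=\infty)$ is subadditive and monotone. For measurable $A'\subseteq X$, the coin $[1_{A'}]$ is a map, so $Z_{1_{A'}}=\phi(a,A')$ almost surely.

Additivity of $m$ now gives the first claim for simple functions $u$ with rational values. The general case follows by monotonicity and uniform approximation from above and below. For the second claim, $1=q(1_A)\le r\,q(1_A/r)\le r\,q(u)$. \qed
\end{proof}

The two lemmas combine into the following law of large numbers.

\begin{theorem}\label{thm:lln}
Let $\phi$ be an elementwise divisible content on $F$. Let $k\colon X\kto Y$, $a\in FX$ and $\xi\sim Lk(a)$. For measurable $B\subseteq Y$, put $u(x)=k(x)(B)$ and $A=\{u>0\}$.
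\begin{enumerate}
\item If $\phi(a,A)<\infty$, then $\phi(\xi,B)=\int_Au\,d\phi(a,-)$ almost surely.
\item If $\phi(a,\{u\ge1/r\})=\infty$ for some integer $r\ge1$, then $\phi(\xi,B)=\infty$ almost surely.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $n$, choose $b\in F(n\times X)$ by divisibility, and let $\zeta$ be its refinement along $k$. Put
\[
U_i=\phi(\zeta,\{i\}\times A\times B),\qquad U=\sum_{i\in n}U_i=\phi(\zeta,n\times A\times B).
\]
The composite of $k_{\emptyset,n}$ with the characteristic map of $n\times A\times B$ is $[u]\cdot\pi$, and $L([u]\cdot\pi)(b)=L[u](a)$. So by \eqref{eq:coin}, $U$ has the distribution of $\phi(\xi,B)$, \emph{whatever the value of $n$}. Moreover, naturality of $\phi$ shows that $U_j$ is a measurable function of $\zeta_{n\setminus\{i\}}$ whenever $j\ne i$.

1. Let $c=\phi(a,A)$. Almost surely,
\[
0\le U_i\le\phi(\zeta,\{i\}\times A\times Y)=\phi(\zeta_\emptyset,\{i\}\times A)=c/n.
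\]
Lemma~\ref{lem:var}, with $Z=U$ and $Z_i=\sum_{j\ne i}U_j$, gives $\Var U\le c^2/n$. As $n$ is arbitrary, $\phi(\xi,B)$ is almost surely equal to its mean, which is given by Lemma~\ref{lem:mean}(1).

2. Let $N$ be the number of indices $i$ with $U_i=\infty$. On $\{i\}\times\{u\ge1/r\}$, which has infinite content under $b$, the kernel $k_{\emptyset,n}$ gives probability at least $1/r$ to $\{i\}\times A\times B$. Applying \eqref{eq:coin} and Lemma~\ref{lem:mean}(2) to $b$, we obtain $\Prb(U_i=\infty)\ge1/r$. Thus $\Ex N\ge n/r$. Omitting the index $i$ from the count changes $N$ by at most $1$, so $\Var N\le n$ by Lemma~\ref{lem:var}. Chebyshev's inequality yields
\[
\Prb(\phi(\xi,B)<\infty)=\Prb(N=0)\le r^2/n,
\]
and again $n$ is arbitrary. \qed
\end{proof}

\begin{corollary}\label{cor:ext}
\begin{enumerate}
\item In each setting, every extension of $\Delta$ satisfies $Lk(\nu)=\delta_{k\cdot\nu}$.
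\item In \textup{(F)} and \textup{(S)}, every extension of $\Pow$, $\Pow^+$ or their finitary parts satisfies $Lk(a)=\delta_{k[a]}$, where $k[a]=\bigcup_{x\in a}\supp k(x)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use the contents of Example~\ref{ex:div}. For $\Delta$, Theorem~\ref{thm:lln}(1) gives $\xi(B)=(k\cdot\nu)(B)$ almost surely for every $B$, and Remark~\ref{rem:det} applies. For powersets, take $B=\{y\}$. If $y\notin k[a]$, then $y\notin\xi$ almost surely by the first part of the theorem. If $y\in k[a]$, then $y\in\xi$ almost surely by the second part. So $k[a]$ is the only atom of the discrete distribution $Lk(a)$. \qed
\end{proof}

Since a Kleisli law is determined by its extension, this answers the question from the introduction.

\begin{theorem}\label{thm:kleisli}
\begin{enumerate}
\item For $S\in\{\Dis_\omega,\Dis,\Gir\}$, the only Kleisli law $SS\to SS$ is $\eta S\cdot\mu$.
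\item For $S\in\{\Dis_\omega,\Dis\}$ and $T\in\{\Pow,\Pow^+\}$, the only Kleisli law $TS\to ST$ sends a set of distributions to the Dirac distribution at the union of their supports. The same holds for $S=\Dis_\omega$ and $T\in\{\Pow_\omega,\Pow^+_\omega\}$.
\end{enumerate}
These are the trivial weak distributive laws induced by the identity and by the support morphism. In particular, there are no other weak distributive laws of these types.
\end{theorem}

The same argument treats monads of semiring-valued weights, whose weak laws over $\Pow$ are studied in~\cite{BS}.

\begin{corollary}
Let $M$ be a semiring whose additive monoid is divisible and whose elements are separated by additive homomorphisms into $[0,\infty]$. Then the monad $M^{(-)}$ has at most one weak distributive law over $\Dis_\omega$, and such a law is trivial. There is exactly one if $M$ is $\mathbb R_{\ge0}$, $[0,\infty]$ or additively idempotent, and none if $M=\mathbb Q_{\ge0}$.
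\end{corollary}
\begin{proof}
As $a\in M^{(X)}$ has finite support, one of the two cases of Theorem~\ref{thm:lln} always applies to the contents of Example~\ref{ex:div}(3). So every atom $\xi$ of $Lk(a)$ satisfies
\[
h(\xi(y))=\sum_xh(a(x))\,k(x)(y)
\]
for all $y$ and all homomorphisms $h$, where $\infty\cdot0=0$. This determines $\xi$, and Lemma~\ref{lem:trivial} applies. For $\mathbb Q_{\ge0}$, a coin with irrational bias makes the equation unsolvable. An idempotent monoid is divisible, and is separated by the homomorphisms $h_c$ that send $m$ to $0$ if $m+c=c$ and to $\infty$ otherwise. Finally, a monad morphism $\Dis_\omega\to M^{(-)}$ is given by inclusion for $\mathbb R_{\ge0}$ and $[0,\infty]$, and by the indicator of the support for idempotent $M$. \qed
\end{proof}

Lemma~\ref{lem:var} does not need additivity. It therefore also applies to the monad $\Cvx$ of non-empty, finitely generated convex sets of finitely supported distributions~\cite{BSV}, which already combines the two effects.

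\begin{proposition}
There are exactly two weak distributive laws $\Cvx\Dis_\omega\to\Dis_\omega\Cvx$. They are the trivial laws induced by $\nu\mapsto\{\nu\}$ and $\nu\mapsto\Dis_\omega(\supp\nu)$.
\end{proposition}
\begin{proof}
For $c\in\Cvx Y$ and $g\colon Y\to[0,1]$, put $\langle c,g\rangle=\max_{\nu\in c}\sum_y\nu(y)g(y)$. These numbers determine the polytope $c$. Let $k\colon X\kto Y$, $a\in\Cvx X$ and $\xi\sim Lk(a)$. Let $b\in\Cvx(n\times X)$ consist of the products of the uniform distribution on $n$ with the members of $a$, and let $\zeta$ be its refinement along $k$. Write $g'(j,x,y)=g(y)$, and let $g'_i$ arise from $g'$ by setting it to $0$ on copy $i$. Then $Z=\langle\zeta,g'\rangle$ has the distribution of $\langle\xi,g\rangle$, and $Z_i=\langle\zeta,g'_i\rangle$ is a function of $\zeta_{n\setminus\{i\}}$. Since $\zeta_\emptyset=b$, every member of $\zeta$ gives mass $1/n$ to each copy, so $0\le Z-Z_i\le1/n$. By Lemma~\ref{lem:var}, $\Var\langle\xi,g\rangle\le1/n$ for all $n$. Thus $Lk(a)$ is a Dirac distribution, and the law is trivial by Lemma~\ref{lem:trivial}.

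It remains to count the monad morphisms $\Dis_\omega\to\Cvx$. Such a morphism is determined by the images of the operations $x+_py$ for $0<p<1$. Each image is an interval $[s(p),t(p)]$ of weights of $x$. The equations $(x+_py)+_qy=x+_{pq}y$ and $x+_py=y+_{1-p}x$ show that $s$ and $t$ are multiplicative and that $t(p)=1-s(1-p)$. A multiplicative map $(0,1)\to[0,1]$ is $0$, $1$, or $p\mapsto p^\alpha$ with $\alpha>0$. If $s=0$, then $t=1$. The case $s=1$ contradicts $s\le t$. Otherwise $p^\beta=1-(1-p)^\alpha$ for some $\alpha,\beta>0$, and letting $p\to0$ gives $\alpha=\beta=1$. The two surviving cases are the stated morphisms. \qed
\end{proof}

The final dichotomy between expectation and worst case is familiar from time-consistent risk measures~\cite{KSch}.

\section{\dots\ Even Without the Unit Axioms}

Now let $L$ be only a semi-extension, and put $e_X=L1_X$. By \eqref{eq:ext}, $e$ commutes with every $Ff$, and
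\begin{equation}\label{eq:idem}
e\cdot e=e,\qquad Lk=e\cdot Lk=Lk\cdot e.
\end{equation}
We show that if $e\neq1$, then $e$ loses so much information that it determines $L$.

\begin{lemma}\label{lem:moments}
Suppose that for all $Y$ and $\nu\in\Delta Y$ we are given a random element $\xi_\nu$ of $\Delta Y$, such that $\Delta f(\xi_\nu)$ has the distribution of $\xi_{\Delta f(\nu)}$ for every map $f$. Then there is a constant $c$ such that for all $\nu$ and all disjoint measurable $B,B'$,
\[
\Ex\,\xi_\nu(B)=\nu(B),\qquad \Ex[\xi_\nu(B)\,\xi_\nu(B')]=c\,\nu(B)\,\nu(B').
\]
\end{lemma}
\begin{proof}
Mapping $Y$ to $2$ and to $3$ shows that the left-hand sides are functions $m(p)$ and $v(p,q)$ of $p=\nu(B)$ and $q=\nu(B')$. Distributions on four points show that both functions are additive in $p$. Being non-negative, they are linear in $p$. Since $m(1)=1$, we get $m(p)=p$. Since $v$ is symmetric, it vanishes if $p=0$ or $q=0$. For $p,q>0$ with $p+q\le1$, write $v(p,q)=p\,w(q)$. Symmetry gives $w(q)/q=w(p)/p$. Any two values $q\in(0,1)$ admit a common such $p$, so $w(q)/q$ is constant. \qed
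\end{proof}

\begin{lemma}\label{lem:semiD}
In each setting, a semi-extension $L$ of $\Delta$ is either an extension, or $Lk(\nu)$ is always the distribution of $\delta_y$ for $y\sim k\cdot\nu$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:moments} to $\xi_\nu\sim e(\nu)$. For $h_B(\nu)=\nu(B)(1-\nu(B))$, we obtain $\Ex\,h_B(\xi_\nu)=c\,h_B(\nu)$. Since $e$ is idempotent, $c^2=c$. If $c=1$, then
\[
\Var\xi_\nu(B)=h_B(\nu)-\Ex\,h_B(\xi_\nu)=0
\]
for all $B$, so $e=1$ by Remark~\ref{rem:det}.

Let $c=0$. Since $Lk=e\cdot Lk$, every $\xi\sim Lk(\nu)$ satisfies $\xi(B)\in\{0,1\}$ almost surely for each $B$. In a finite partition, exactly one block $B_j$ then has mass $1$, and it does so with probability $\Ex\,\xi(B_j)$. By Remark~\ref{rem:det}, if $\xi$ has mean $\nu'$, then it is distributed as $\delta_y$ for $y\sim\nu'$. In particular, $e(\nu)$ is the distribution of $\delta_x$ for $x\sim\nu$.

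Next, regard each $\nu'\in\Delta Y$ as a kernel $1\kto Y$, and let $*$ be the point of $\Delta1$. Lemma~\ref{lem:moments} applies to $\xi_{\nu'}\sim L\nu'(*)$. Hence $Lk(\delta_x)=L(k(x))(*)$ has mean $k(x)$, so it is the distribution of $\delta_y$ for $y\sim k(x)$. The claim now follows from $Lk=Lk\cdot e$. \qed
\end{proof}

\begin{lemma}\label{lem:semiP}
In \textup{(F)} and \textup{(S)}, a semi-extension $L$ of $\Pow$, $\Pow^+$ or their finitary parts is either an extension, or $Lk(a)=\delta_\emptyset$ for all $k$ and $a$.
\end{lemma}
\begin{proof}
Let $\xi\sim e(a)$. Naturality along the inclusion of $a$ gives $\xi\subseteq a$. For $a\ne\emptyset$, mapping to $1$ shows that $t=\Prb(\xi\ne\emptyset)$ does not depend on $a$. For $\emptyset\ne B\subsetneq a$, mapping to $2$ shows that $s=\Prb(\emptyset\ne\xi\subseteq B)$ depends on neither $a$ nor $B$. For $a=\{0,1,2\}$ we find
\[
s=\Prb(\emptyset\ne\xi\subseteq\{0,1\})\ge\Prb(\xi=\{0\})+\Prb(\xi=\{1\})=2s.
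\]
So $s=0$, and $e(a)=t\,\delta_a+(1-t)\,\delta_\emptyset$ for all $a$. Idempotence gives $t\in\{0,1\}$, and we conclude by \eqref{eq:idem}. \qed
\end{proof}

\begin{theorem}\label{thm:semi}
\begin{enumerate}
\item For $S\in\{\Dis_\omega,\Dis,\Gir\}$, the semi-laws $SS\to SS$ are exactly $\eta S\cdot\mu$ and $S\eta\cdot\mu$. The latter is the only coweak law.
\item For $S,T$ as in Theorem~\ref{thm:kleisli}(2), the semi-laws $TS\to ST$ are exactly the trivial weak law and, if $T$ includes the empty set, the constant $\delta_\emptyset$. There is no coweak law.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:semiD} and~\ref{lem:semiP}, together with Theorem~\ref{thm:kleisli}, exclude all other candidates. The constant $\delta_\emptyset$ clearly satisfies $(\mathrm M_S)$. For $\lambda=S\eta\cdot\mu$, the monad laws reduce both sides of each multiplication axiom to $S\eta\cdot\mu\cdot S\mu$, and give $\lambda\cdot\eta S=S\eta$. All other listed transformations violate $(\mathrm U_T)$ at the fair coin, since their values are Dirac distributions. \qed
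\end{proof}

\section{\dots\ And on Compact Spaces Often Not at All}

On $\KH$, laws over $\Rad$ can be read off from setting (F). For laws over the Vietoris monads, we transfer the copying argument of~\cite{GHNSW} in its original form, with a compact space of copies.

Let $S$ be $\Vie$ or $\Vie^+$. We view Kleisli morphisms as relations, ordered by inclusion, and write $r^\circ$ for the converse of $r$. Let $\rho_1,\rho_2\colon X\to X+X$ be the injections and $\nabla\colon X+X\to X$ the codiagonal.

\begin{lemma}\label{lem:semiV}
A semi-law $\Rad S\to S\Rad$ is either a Kleisli law or constant with value $\emptyset$.
\end{lemma}
\begin{proof}
Again $e=L1$ is natural and satisfies \eqref{eq:idem}. Mapping to $1$ shows that the sets $e(\nu)$ are all empty or all non-empty. In the first case, every $Lk$ is empty. In the second case, put
\[
f(p)=\max\{\xi(\{1\})\mid\xi\in e_2(p\,\delta_1+(1-p)\,\delta_0)\}.
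\]
This is a continuous map $[0,1]\to[0,1]$. For finite $X$, $\nu\in\Rad X$ and $B\subseteq X$, naturality gives $\max\{\xi(B)\mid\xi\in e(\nu)\}=f(\nu(B))$. Hence $f$ is monotone and fixes $0$ and $1$, so it is surjective. Monotonicity of $f$ and idempotence of $e$ give $f\cdot f=f$, so $f$ is the identity. Thus every $\xi\in e(\nu)$ satisfies $\xi(B)\le\nu(B)$ for all $B$, that is, $e(\nu)=\{\nu\}$. By naturality, this holds for finitely supported $\nu$ on any compact space, and by density for all $\nu$. \qed
\end{proof}

\begin{lemma}\label{lem:barr}
Let $L$ be induced by a Kleisli law $\Rad S\to S\Rad$. If $p$ is a continuous map such that $p^\circ$ is a Kleisli morphism, then $L(p^\circ)=(\Rad p)^\circ$.
\end{lemma}
\begin{proof}
We first show that $\Rad\rho_1\le L(\nabla^\circ)$. Let $K$ be the one-point compactification of an uncountable discrete set, and let $\pi\colon K\times X\to X$ be the projection. Then $\pi^\circ$ is a Kleisli morphism with $\pi\cdot\pi^\circ=1$. So for every $\nu\in\Rad X$ there is $b\in L(\pi^\circ)(\nu)$ with $\Rad\pi(b)=\nu$. Only countably many copies have positive mass under $b$, so $b(\{t\}\times X)=0$ for some isolated $t\in K$. Define a continuous map $f\colon K\times X\to X+X$ by $f(t,x)=\rho_2(x)$ and $f(t',x)=\rho_1(x)$ for $t'\ne t$. Then $f\cdot\pi^\circ=\nabla^\circ$, and therefore
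\[
\Rad\rho_1(\nu)=\Rad f(b)\in L(\nabla^\circ)(\nu).
\]

Now let $r\le s$ be Kleisli morphisms with domain $X$. Their copairing satisfies $[r,s]\cdot\rho_1=r$ and $[r,s]\cdot\nabla^\circ=s$, so $Lr\le Ls$. Applying this to $1\le p^\circ\cdot p$ and $p\cdot p^\circ\le1$ gives
\[
1\le L(p^\circ)\cdot\Rad p\qquad\text{and}\qquad\Rad p\cdot L(p^\circ)\le1.
\]
These inequalities say that $(\Rad p)^\circ\le L(p^\circ)$ and $L(p^\circ)\le(\Rad p)^\circ$. \qed
\end{proof}

We use one existence result from the literature: there is a weak distributive law $\Rad\Vie^+\to\Vie^+\Rad$ on $\KH$~\cite{Aristote,GL}.

\begin{theorem}\label{thm:compact}
The following hold on $\KH$.
\begin{enumerate}
\item The semi-laws $\Rad\Rad\to\Rad\Rad$ are exactly $\eta\Rad\cdot\mu$ and $\Rad\eta\cdot\mu$.
\item The only semi-law $\Vie\Rad\to\Rad\Vie$ is the constant $\delta_\emptyset$, and there is no semi-law $\Vie^+\Rad\to\Rad\Vie^+$.
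\item The only semi-law $\Rad\Vie\to\Vie\Rad$ is the constant $\emptyset$, and there is exactly one semi-law $\Rad\Vie^+\to\Vie^+\Rad$.
\end{enumerate}
Among the four types in the last two items, there is thus exactly one weak distributive law.
\end{theorem}
\begin{proof}
The listed transformations are semi-laws as in Theorem~\ref{thm:semi}, and the constant ones violate $(\mathrm U_S)$. It remains to exclude others.

Let $F\in\{\Rad,\Vie,\Vie^+\}$. A semi-law $\lambda\colon F\Rad\to\Rad F$ is determined by its semi-extension in (F). Indeed, consider the elements $F(\Rad j\cdot k)(a)$, where $I,J$ are finite, $k\colon I\to\Rad J$, $j\colon J\to X$ and $a\in FI$. These are the finitely supported measures on, or the finite sets of, finitely supported measures on $X$. They are dense in $F\Rad X$, and $\lambda_X$ sends them to $\Rad Fj(Lk(a))$.

The first item now follows from Lemma~\ref{lem:semiD} and Corollary~\ref{cor:ext}(1). For the second, Lemma~\ref{lem:semiP} and Corollary~\ref{cor:ext}(2) show that a semi-law other than the constant $\delta_\emptyset$ satisfies $\lambda_2(\{\nu\})=\delta_{\supp\nu}$ for all $\nu\in\Rad2$. This is discontinuous at $\nu=\delta_0$.

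For the third item, Lemma~\ref{lem:semiV} leaves only Kleisli laws to consider. Over $\Vie$, apply Lemma~\ref{lem:barr} to the inclusion $p\colon1\to2$. It shows that $(\Rad p)^\circ\colon\Rad2\to\Vie\Rad1$ is continuous. But this map from an interval to a discrete space has a non-empty value only at $\delta_0$, a contradiction. Over $\Vie^+$, let $r\colon X\to\Vie^+Y$ be continuous, and let $p,q$ be the projections of the compact space $\{(x,y)\mid y\in r(x)\}$. Then $p^\circ\colon x\mapsto\{x\}\times r(x)$ is a Kleisli morphism and $r=q\cdot p^\circ$. By Lemma~\ref{lem:barr}, $Lr=\Rad q\cdot(\Rad p)^\circ$, so the law is unique. \qed
\end{proof}

\section{\dots\ But Other Effects Can Do More}

Plotkin's argument against strict laws rests on a binary operation that is idempotent and commutative~\cite{VW,ZM}. Both $\Pow$ and $\Dis$ have such an operation, so one might suspect that this is also what makes their weak laws over $\Dis_\omega$ trivial. It is not: randomness can survive when weights are able to cancel.

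Let $\FF$ be a finite field. We identify $x\in X$ with the corresponding basis vector of $\FF^{(X)}$, and write $f_*$ for the linear map induced by a map $f$. Put
\[
TX=\Bigl\{(A,v)\in\Pow_\omega X\times\FF^{(X)}\Bigm|\supp v\subseteq A,\ \sum_xv(x)=1\Bigr\}.
\]
This is a submonad of the product of $\Pow_\omega$ and the free vector space monad, with
\[
\eta(x)=(\{x\},x),\qquad
\mu(\mathcal A,V)=\Bigl(\bigcup_{(A,v)\in\mathcal A}A,\ \sum_{(A,v)}V(A,v)\,v\Bigr).
\]
In odd characteristic, $(\{x,y\},\frac12x+\frac12y)$ is an idempotent commutative operation.

\begin{proposition}
There is a weak distributive law $T\Dis_\omega\to\Dis_\omega T$ that is neither trivial nor a distributive law in Beck's sense.
\end{proposition}
\begin{proof}
Let $k\colon X\kto Y$. A \emph{selection} of $k$ is a map $f$ with $f(x)\in\supp k(x)$ for all $x$. For finite $A\subseteq X$, let $N_k(A)\subseteq\FF^{(Y)}$ be the finite subspace spanned by the vectors $y-y'$ with $y,y'\in\supp k(x)$ for some $x\in A$. Define $Lk(A,v)$ to be the uniform distribution on
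\[
\{k[A]\}\times\bigl(f_*v+N_k(A)\bigr)\subseteq TY.
\]
The coset does not depend on the selection $f$. If $k$ is a map, then $N_k(A)=0$, so $Lk=Tk$.

Let $l\colon Y\kto Z$ have a selection $g$. Then $g\cdot f$ is a selection of $l\cdot k$, and $l[k[A]]=(l\cdot k)[A]$. The second component of $(Ll\cdot Lk)(A,v)$ is $g_*f_*v+g_*w+w'$, where $w$ and $w'$ are independent and uniform on $N_k(A)$ and $N_l(k[A])$. A linear map sends the uniform distribution on a finite vector space to the uniform distribution on its image. So $Ll\cdot Lk=L(l\cdot k)$ follows from
\[
g_*N_k(A)+N_l(k[A])=N_{l\cdot k}(A).
\]
Here the inclusion from left to right is clear on generators. For the converse, let $x\in A$, $y,y'\in\supp k(x)$, $z\in\supp l(y)$ and $z'\in\supp l(y')$, and write
\[
z-z'=(z-g(y))+g_*(y-y')+(g(y')-z').
\]
Thus $L$ defines a Kleisli law $\lambda$.

To verify $Lk\cdot\mu=\mu\cdot LLk$, let $\mu(\mathcal A,V)=(A_0,v_0)$. The kernel $Lk$ has the selection $\bar f(A,v)=(k[A],f_*v)$. Consider the linear map $\FF^{(TY)}\to\FF^{(Y)}$ that sends a basis vector $(B,w)$ to $w$. It maps $\bar f_*V$ to $f_*v_0$, and it maps $N_{Lk}(\mathcal A)$ onto
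\[
\sum_{(A,v)\in\mathcal A}N_k(A)=N_k(A_0).
\]
So the second component of $(\mu\cdot LLk)(\mathcal A,V)$ is uniform on $f_*v_0+N_k(A_0)$. The first component is $\bigcup_{(A,v)\in\mathcal A}k[A]=k[A_0]$, as required.

Finally, for the fair coin $\nu$ on $2$, the distribution $\lambda(\eta(\nu))$ is uniform on the $|\FF|$ elements of $T2$ with first component $\{0,1\}$. It is not a Dirac distribution, so $\lambda$ is not trivial. It differs from $\Dis_\omega\eta(\nu)$, so $(\mathrm U_T)$ fails. \qed
\end{proof}

\section{Conclusions and Future Work}

Neither nondeterminism nor probability has a non-trivial weak distributive law over the distribution monad (Theorem~\ref{thm:kleisli}), and dropping both unit axioms adds only degenerate transformations (Theorem~\ref{thm:semi}). The reason is that every extension to Markov kernels obeys a variance bound on copies, which turns divisibility into a law of large numbers (Theorem~\ref{thm:lln}). On compact Hausdorff spaces, continuity also rules out the law given by supports, and the known law $\Rad\Vie^+\to\Vie^+\Rad$ is the only weak distributive law that combines the Radon monad with a Vietoris monad (Theorem~\ref{thm:compact}).

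We have not classified laws over subprobability monads, where an extension must also specify how missing mass is treated, nor laws in categories of domains. The finite-field example raises the further problem of characterizing the monads that admit a non-trivial weak distributive law over $\Dis_\omega$.

\end{document}
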